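\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}


\title[Groups with regular constituents]{Groups with regular constituents as symmetry groups of boolean functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grech and Kisielewicz determined which subgroups of direct sums of regular groups, and in particular which abelian permutation groups, are symmetry groups of boolean functions. We prove their theorem by one explicit construction. The proof is elementary and uses no earlier result on representability, not even for regular groups.
\end{abstract}

\maketitle

A permutation group is \emph{representable} if it consists of exactly those permutations of the variables that leave some boolean function unchanged. Clote and Kranakis \cite{CK1} decided which cyclic permutation groups are representable, and in \cite[Exercise 3.11.15]{CK2} they raised the same question for abelian groups. The answer is due to Grech and Kisielewicz \cite{GK}, and it covers every subgroup of a direct sum of regular groups. Such a group is representable unless it is the regular Klein group or has one of $C_3,C_4,C_5$ as a direct summand.

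We give a new proof of this result (Theorem~\ref{main}), based on two observations. First, every group of order at least six contains a ``scalene triangle'', that is, a three-element set no side of which is a translate of another. With a chain of subgroups, this settles the regular case. Second, the translates of the initial segments of a list of orbit representatives keep the orbits apart. Each orbit can then be treated on its own, and we never need to describe how the actions on different orbits are linked.

\section{Preliminaries}

All sets and groups are finite, permutations act on the left, and permutation isomorphic groups are identified. We index the variables by a set $X$ and regard a $0$--$1$ tuple as a subset of $X$. A \emph{$k$-valued boolean function} is then a map $f$ from the subsets of $X$ to $\{0,\ldots,k-1\}$, and its \emph{symmetry group} is
$$
G(f)=\{\sigma\in \mathrm{Sym}(X) : f(\sigma S)=f(S) \mbox{ for all } S\subseteq X\}.
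$$
These groups form the class $BGR(k)$. A two-valued function amounts to a family $\mathbf R$ of subsets of $X$, called a \emph{relation}. Thus the representable groups, which are the members of $BGR(2)$, are the groups $G(\mathbf R)$ of all permutations preserving a relation $\mathbf R$. Given $A\leq \mathrm{Sym}(X)$, the \emph{translates} of $S\subseteq X$ are the sets $aS$ with $a\in A$.

A permutation group is \emph{regular} if it is transitive and has trivial point stabilizers. It may then be viewed as acting on itself by left multiplication. We write $C_m$ for the regular cyclic group of degree $m$, and $K_4$ for the regular Klein four-group. The regular groups of degree $3$, $4$ or $5$ are $C_3,C_4,C_5$ and $K_4$. The \emph{direct sum} $G\oplus H$ is the product $G\times H$ acting on the disjoint union of the two underlying sets.

The \emph{constituents} of $A$ are the groups it induces on its orbits. If $A$ lies in a direct sum of regular groups, then clearly
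\begin{equation}\label{fix}
\mbox{an element of $A$ that fixes a point $x$ fixes every point of the orbit $Ax$.}
\end{equation}
In other words, the constituents of $A$ are regular. The converse holds because $A$ lies in the direct sum of its constituents. Abelian groups satisfy (\ref{fix}), since $ax=x$ gives $abx=bax=bx$.

Let us compare our argument with earlier work. The proof in \cite{GK} (we refer throughout to the arXiv version) is an induction on the number of summands. It quotes the regular case from Grech \cite{Gre} and the cyclic case from \cite{CK1}. It also needs a strengthening of the direct sum theorem of \cite{Kis}, an analysis of subdirect sums with $C_3,C_4,C_5$, and several functions checked by hand. In the language of incidence structures, the regular case was treated earlier by Jajcay \cite{Jaj}, using results on graphical and digraphical regular representations. None of these results is used below.

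We do borrow several ideas. Imposing independent conditions by sets of different cardinalities, and passing to complements to gain room, are standard devices (see \cite{GK,GK2}). So is representing $C_n$ by adding an asymmetric set to the edges of an $n$-gon (cf.\ \cite{CK1,Kis}). The fact that the points fixed by a point stabilizer form a subgroup, used in Lemma~\ref{reg}, is familiar from the theory of regular representations of groups by graphs (cf.\ \cite{Wat}). Dalla Volta and Siemons \cite{DS} single out a subgroup by the orbit of a set with trivial stabilizer, and in \cite{GK} this is done with a set of orbit representatives. Lemma~\ref{sel} develops that idea by taking all the initial segments of such a set.

\section{Examples}

The two examples below account for all the exceptions in the theorem. Both are known \cite{CK1,Kis,GK}, and we prove them for completeness.
\medskip

\textbf{Example 1.}
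Let $m\in\{3,4,5\}$, and let $A=C_m$ or $A=C_m\oplus D$, where $C_m$ acts on $\mathbb Z_m$ by addition. Let $\rho$ act as $x\mapsto -x$ on $\mathbb Z_m$ and fix all other points. Then $\rho\notin A$. For every $U\subseteq \mathbb Z_m$, the set $-U$ is a translate of $U$. Indeed, passing to the complement, we may assume that $U$ is empty or $U=\{u,v\}$ (possibly with $u=v$), and in the latter case $-U=U-(u+v)$. Hence $\rho$ maps every subset of $X$ to one of its translates, and so $A\leq G(f)$ implies $\rho\in G(f)$. Therefore $A\notin BGR(k)$ for any $k\geq 2$.
\medskip

\textbf{Example 2.}
Let $K_4$ act on $\{1,2,3,4\}$. It is transitive on the subsets of each cardinality other than $2$. Its orbits on pairs are the three perfect matchings $M_2,M_3,M_4$, where $\{1,j\}\in M_j$. A two-valued invariant function takes the same value on two of them, say $M_i$ and $M_j$, and is then preserved by the transposition $(i,j)$. Thus $K_4\notin BGR(2)$. Now let $f$ equal $j-2$ on $M_j$ and $0$ on all sets that are not pairs. Then $K_4\leq G(f)$, and an element of $G(f)$ fixing $1$ preserves each $\{1,j\}$, so it is the identity. Hence $K_4=G(f)\in BGR(3)$.

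\section{Results}

We first treat a single large orbit.

\begin{Lemma}\label{reg}
Let $H$ be a regular group of degree $n\geq 6$. There are sets of pairwise different cardinalities, all at least $2$, whose translates form a relation $\mathbf R$ with $G(\mathbf R)=H$.
\end{Lemma}

\begin{proof}
Let $H$ act on itself by left multiplication, and let $g\in H$ have the largest possible order. If $H=\langle g\rangle$, put $h=g^3$; otherwise take any $h\notin\langle g\rangle$. Then
$$
h\notin\{g^{-1},1,g,g^2\} \quad\mbox{and}\quad h^2\neq g.
$$
In the first case this holds because $n\geq 6$. In the second, $h^2=g$ would make $\langle h\rangle$ larger than $\langle g\rangle$. As $g\neq 1$, it follows that $g^{-1}h$, and hence also its inverse $h^{-1}g$, lies outside the set $Q=\{1,g,g^{-1},h,h^{-1}\}$.

Put $H_1=\langle g,h\rangle$. This group contains $1,g,h,g^{-1}h$, so $|H_1|\geq 4$. Extend it to a chain $H_1<\cdots<H_d=H$, where $H_{j+1}=\langle H_j,u_j\rangle$ and $u_j\notin H_j$. Let $\mathbf R$ consist of the translates of
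$$
\{1,g\},\qquad \{1,g,h\},\qquad H\setminus\{1,h\},\qquad S_j=(H_j\setminus\{1\})\cup\{u_j\}\quad (1\leq j<d).
$$
The cardinalities $2$, $3$, $n-2$ and $|H_j|$ are pairwise different, since $n\geq 6$ and $4\leq |H_j|\leq n/2<n-2$ for $j<d$. So every element of $G=G(\mathbf R)$ maps each listed set, and therefore also $\{1,h\}$, to a translate of itself.

Since $H\leq G$ is transitive, it suffices to show that the stabilizer $G_1$ of the point $1$ is trivial. Let $F$ be the set of points fixed by all elements of $G_1$. If $x,y\in F$ and $\sigma\in G_1$, then the permutation $z\mapsto x^{-1}\sigma(xz)$ belongs to $G_1$. It therefore fixes $y$, that is, $\sigma(xy)=xy$. Thus $F$ is a subgroup of $H$. We show by induction that it contains every $H_j$.

Let $\sigma\in G_1$. The translates of a set $S$ that contain $1$ are the sets $s^{-1}S$ with $s\in S$. Applied to $\{1,g\}$ and $\{1,h\}$, this gives $\sigma(g)=g^{\pm1}$ and $\sigma(h)=h^{\pm1}$. So $\sigma\{1,g,h\}$ is contained in $Q$, and it is one of
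$$
\{1,g,h\},\qquad \{g^{-1},1,g^{-1}h\},\qquad \{h^{-1},h^{-1}g,1\}.
$$
Only the first of these is contained in $Q$. As $h\neq g^{\pm 1}$, we get $\sigma(g)=g$ and $\sigma(h)=h$. Hence $H_1\leq F$.

Suppose that $H_j\leq F$ with $j<d$, and again let $\sigma\in G_1$. Then $\sigma S_j$ is a translate $aS_j$ containing $H_j\setminus\{1\}$. Some element of $H_j\setminus\{1\}$ differs from $au_j$ and so lies in $aH_j$. Therefore $a\in H_j$, and $aS_j\cap H_j=H_j\setminus\{a\}$, which forces $a=1$. Thus $\sigma$ preserves $S_j$, and as it fixes the other points of $S_j$, it fixes $u_j$. Hence $H_{j+1}\leq F$. We conclude that $F=H$, that is, $G_1$ is trivial.
\end{proof}

Now let $A$ be any permutation group on $X$, with orbits $X_1,\ldots,X_r$. Choose points $t_i\in X_i$, and put $T_i=\{t_1,\ldots,t_i\}$ and $T=T_r$. A \emph{partial selector} is a set with at most one point in each orbit.

\begin{Lemma}\label{sel}
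Let $\mathbf R$ be a relation on $X$ in which the partial selectors are exactly the translates of $T_1,\ldots,T_r$. Then every $\sigma\in G(\mathbf R)$ preserves each $X_i$ and agrees on $T$ with some element of $A$.
\end{Lemma}

\begin{proof}
Suppose that $\sigma$ preserves $X_1,\ldots,X_{i-1}$, and let $x\in X_i$, say $x=at_i$ with $a\in A$. The set $\sigma aT_i\in\mathbf R$ has one point in each of $X_1,\ldots,X_{i-1}$, and its remaining point $\sigma x$ lies in none of them. So it is a partial selector of cardinality $i$, hence a translate of $T_i$, and therefore $\sigma x\in X_i$. By induction, $\sigma$ preserves all the orbits. In particular $\sigma T$ is a partial selector, so $\sigma T=bT$ for some $b\in A$. Intersecting with $X_i$ gives $\sigma t_i=bt_i$.
\end{proof}

The theorem of Grech and Kisielewicz follows.

\begin{Theorem}\label{main}
Let $A$ be a subgroup of a direct sum of regular groups.
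\begin{enumerate}
\item[(i)] If $A=C_m$ or $A=C_m\oplus D$, where $m\in\{3,4,5\}$, then $A\notin BGR(k)$ for any $k\geq 2$.
\item[(ii)] If $A=K_4$, then $A\in BGR(3)\setminus BGR(2)$.
\item[(iii)] In all other cases $A\in BGR(2)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (i) and (ii) are Examples 1 and 2. For (iii), keep the notation above and let $A_i$ be the constituent of $A$ on $X_i$, which is regular. To each orbit $X_i$ we assign sets as follows.
\begin{enumerate}
\item[(a)] If $|X_i|\leq 2$, we assign no set.
\item[(b)] If $|X_i|\geq 6$, we assign the subsets of $X_i$ given by Lemma~\ref{reg} for $A_i$.
\item[(c)] If $A_i=K_4$, we assign $\{t_i,y\}$ and $T\cup\{z\}$, where $t_i,y,z$ are distinct points of $X_i$. Their cardinalities $2$ and $r+1$ differ, because $A\neq K_4$.
\item[(d)] If $A_i=\langle c\rangle=C_m$ with $m\in\{3,4,5\}$, we assign $T\cup\{y\}$, where $y=ct_i$.
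\end{enumerate}
Let $\mathbf R$ consist of the translates of $T_1,\ldots,T_r$ and of all the assigned sets. Clearly $A\leq G(\mathbf R)$.

Conversely, let $\sigma\in G(\mathbf R)$. A translate of a set assigned to $X_i$ has at least two points in $X_i$ and at most one in any other orbit. So Lemma~\ref{sel} applies: $\sigma$ preserves the orbits, and after multiplying it by an element of $A$ we may assume that it fixes $T$ pointwise. It remains to show that $\sigma$ is the identity on each $X_i$.

Let $S$ be assigned to $X_i$. Its translates are exactly the members of $\mathbf R$ that have cardinality $|S|$ and at least two points in $X_i$. Hence $\sigma$ permutes the translates of $S$, and so also those of $S\cap X_i$. We apply this to the four cases.

(a) Here $\sigma$ fixes $t_i$, and $X_i$ has at most one other point.

(b) By Lemma~\ref{reg}, the restriction of $\sigma$ to $X_i$ lies in $A_i$. It fixes $t_i$, so it is the identity.

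(c) The translates of $\{t_i,y\}$ form a perfect matching of $X_i$, as do those of $\{t_i,z\}$. Since $\sigma$ preserves both matchings and fixes $t_i$, it fixes $y$, $z$ and the fourth point.

(d) We have $\sigma(T\cup\{y\})=a(T\cup\{y\})$ for some $a\in A$. For $j\neq i$ this gives $at_j=t_j$, so by (\ref{fix}) the element $a$ is the identity outside $X_i$. Inside $X_i$ it gives $\{t_i,\sigma y\}=\{at_i,ay\}$. If $ay=t_i$, then $a$ acts on $X_i$ as the generator $c^{-1}$, so $\langle a\rangle$ splits off and $A$ is $C_m$ or $C_m\oplus D$, which is excluded. Hence $at_i=t_i$, so that $a=1$ and $\sigma y=y$. The translates of $\{t_i,y\}$ are the edges of an $m$-gon on $X_i$. As $\sigma$ preserves this $m$-gon and fixes two adjacent vertices, it is the identity on $X_i$.

Thus $G(\mathbf R)=A$.
\end{proof}

We remark that case (d) uses all of $T$ because an orbit may depend on the other orbits jointly without depending on any one of them. For instance, the group $\{(a,b,c)\in\mathbb Z_3^3 : a+b+c=0\}$, acting on three copies of $\mathbb Z_3$, induces the nonrepresentable group $C_3\oplus C_3$ on every two of its orbits. The reduction in \cite{GK}, which looks for a dependence between two summands, does not seem to reach this group. In the proof above it needs no separate treatment.

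\end{document}
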